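# Boundary regularity and the Hölder exponent of multi-valued harmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a reflection principle and a boundary $C^{1,\beta}$ estimate for $Q$-valued $C^1$ harmonic functions whose sheets come together at the boundary. This gives Minter's boundary regularity without four of his seven axioms, and on curved domains. We also show that the optimal Hölder exponent of the gradient lies between $c(n)/Q$ and $1/Q$, with explicit $c(n)$, and that it does not depend on the dimension $n$ once $n\ge Q+1$.

## 1. Introduction

Let $n,Q\ge2$. Write $(\mathcal A_Q(\mathbb R^k),\mathcal G)$ for Almgren's space of unordered $Q$-tuples, and $|T|^2=\sum_i|T_i|^2$. A map $u:\Omega\subset\mathbb R^n\to\mathcal A_Q(\mathbb R^k)$ is $C^1$ if it is differentiable and its jet $Ju=\sum_i[\![(u_i,Du_i)]\!]$ is continuous. Its *branch set* $\mathcal B_u$ consists of the points near which it does not decompose into $Q$ single-valued $C^1$ functions.

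Let $\mathscr H_Q(\Omega)$ be the class of $C^1$ maps that decompose into harmonic functions near every point of $\Omega\setminus\mathcal B_u$. Put
$$u_a=Q^{-1}\textstyle\sum_iu_i,\qquad u_s=\sum_i[\![u_i-u_a]\!],\qquad \|u\|_{C^{1,\beta}}=\sup|u|+\sup|Du|+[Du]_\beta .$$
Call $\beta\in(0,1)$ *admissible* if
$$[Du]_{\beta;B_{1/2}}\le C(n,k,Q,\beta)\|u\|_{L^2(B_1)}\qquad\text{for all }u\in\mathscr H_Q(B_1).$$
Finally, let
$$\alpha(n,Q)=\inf\{a>0:\text{ some nonzero scalar }u\in\mathscr H_Q(\mathbb R^n)\text{ is homogeneous of degree }1+a\}.$$
This is nonincreasing in $n$. The example $\operatorname{Re}(x_1+ix_2)^{1+1/Q}$ gives $\alpha(n,Q)\le1/Q$.

### Previous results

Minter [M, Theorem 3.1] used his multi-valued Campanato theory to prove boundary regularity for *blow-up classes* on a half-ball. Such a class satisfies seven axioms:

- (B1) integrability;
- (B2) interior harmonicity and regularity;
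- (B3) integral decay towards smooth single-valued boundary data;
- (B4) the Hardt–Simon inequality;
- (B5), (B6) closure and compactness;
- (B7) an $\varepsilon$-regularity property at the boundary.

Assuming also a Classification Hypothesis, he obtained $C^{1,\beta}$ regularity up to the boundary, with an unspecified $\beta$ depending on the class. He conjectured that the optimal interior exponent is $1/Q$. This was known for $Q=2$ by Simon and Wickramasekera [SW].

Luchese [L] proved by compactness that there is a gap above $1$ in the possible homogeneities. Stanbury [St] proved that $Du$ is Dirichlet minimising for every $u\in\mathscr H_Q$. He deduced the Classification Hypothesis, so Minter's theorem holds under (B1)–(B7) alone. He also deduced interior $C^{1,\beta}$ regularity for some $\beta(n,Q)>0$.

By these works and [DS1], $\alpha(n,Q)$ equals $1/Q$ and is admissible when $n=2$ or $Q=2$. For $n,Q\ge3$, Stanbury records the optimal exponent as open, and the results just quoted give no rate in $Q$.

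### New results

**Theorem A (boundary regularity).** Let $0<\gamma<1$ and $\varphi\in C^{1,\gamma}(\mathbb R^{n-1})$ with $\varphi(0)=0$. Put $\Omega=B_1\cap\{x_1>\varphi(x')\}$ and $\Gamma=B_1\cap\{x_1=\varphi(x')\}$. Suppose that $u\in\mathscr H_Q(\Omega)\cap L^2$ and that $|u_s|\to0$ at every point of $\Gamma$.

1. The jet $Ju_s$ extends continuously to $\Gamma$, and for every admissible $\beta\le\gamma$,
$$\|u_s\|_{C^{1,\beta}(\Omega\cap B_{1/2})}\le C\|u_s\|_{L^2(\Omega)}.$$
If $u$ attains continuous boundary values $Q[\![\kappa]\!]$ with $\kappa\in C^{1,\beta}(\Gamma)$, then
$$\|u\|_{C^{1,\beta}(\Omega\cap B_{1/2})}\le C\big(\|u\|_{L^2(\Omega)}+\|\kappa\|_{C^{1,\beta}(\Gamma)}\big).$$
Here $C$ depends only on $n,k,Q,\beta,\gamma,\|\varphi\|_{C^{1,\gamma}}$.
2. If $\varphi=0$, the odd reflection of $u_s$ belongs to $\mathscr H_Q(B_1)$. Moreover, for $x\in\Omega\cap B_{1/2}$ and $z\in\Gamma\cap B_{1/2}$,
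$$\mathcal G(Du_s(x),Du_s(z))\le C(n,k,Q)\,|x-z|\,\|u_s\|_{L^2(\Omega)}.$$

**Theorem B (the exponent).** Write $\alpha=\alpha(n,Q)$.

1. Every $\beta\in(0,\alpha)$ is admissible, and no $\beta>\alpha$ is.
2. We have
$$\alpha(1+\alpha)^2\ge\frac{3}{4Q}\quad(n=3),\qquad \alpha e^{\alpha}\ge\frac1{(n-1)^{n-3}Q}\quad(n\ge4).$$
In particular, for all $n\ge3$,
$$\frac{1}{3(n-1)^{n-3}\,Q}\le\alpha(n,Q)\le\frac1Q .$$
3. If $Q\ge3$ and $n\ge Q+1$, then $\alpha(n,Q)=\alpha(Q+1,Q)$. In every dimension, $\alpha(n,Q)\ge\frac13Q^{1-Q}$ and $\alpha(n,3)\ge(\sqrt{21}-3)/6>\frac14$.

**Corollary C.** Let $v=(v^1,\dots,v^N)$ satisfy only Minter's axioms (B1)–(B3), with each $v^j$ at most $Q$-valued. Then $v$ is $C^{1,\beta}$ up to the flat boundary for every $\beta<\alpha(n,Q)$. One may take $\beta=\frac12$ if $Q=2$, $\beta=\frac14$ if $Q=3$, and $\beta=1/Q$ if $n=2$.

Thus boundary regularity holds for individual functions, with an exponent independent of any class. The term involving $\kappa$, which does not appear in Minter's estimate, is used only for the single-valued average. It cannot be omitted at this level of generality.

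For $n\ge3$, the examples $x_1w(x')$ with $w\in\mathscr H_Q(\mathbb R^{n-1})$ show that Theorem A(1) fails for exponents above $\alpha(n-1,Q)$. The example $\pm x_1x_2$ shows that the rate in Theorem A(2) is optimal.

Theorem B establishes the order $1/Q$ conjectured by Minter. For $n=3$ it is within a factor $\frac34-o(1)$ of the conjectured value as $Q\to\infty$. We do not prove the exact equality $\alpha(n,Q)=1/Q$ for $n,Q\ge3$.

## 2. Preliminaries

We use the following known results.

**(Q1)** [St, Theorems 1.1 and 1.3]. If $u\in\mathscr H_Q(\Omega)$, then $Du\in W^{1,2}_{\rm loc}$ is Dirichlet minimising on balls compactly contained in $\Omega$, and $\mathcal B_u$ is countably $(n-2)$-rectifiable.

**(Q2)** [A], [DS1, Theorem 0.11 and Chapter 3]. Dirichlet minimisers $f$ have these properties.

- (a) $[f]_{\delta;B_{1/2}}\le C\|Df\|_{L^2(B_1)}$ for some $\delta(n,Q)>0$.
- (b) $\int\sum_iDf_i:D[\psi(x,f_i)]=0$ for smooth $\psi$ compactly supported in $x$.
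- (c) A locally uniform limit of minimisers with locally bounded energies is minimising, and the energies converge on compactly contained balls.
- (d) If $f\not\equiv0$, then $h(r)^2=r^{1-n}\int_{\partial B_r}|f|^2$ is positive. The frequency $I(r)=r^{2-n}h(r)^{-2}\int_{B_r}|Df|^2$ equals $rh'/h$ and is nondecreasing. If $I\equiv a$, then $f$ is homogeneous of degree $a$.
- (e) Off a closed set of dimension at most $n-2$, $f$ decomposes locally into harmonic functions, any two of which are identical or nowhere equal.

**(Q3)** [L, Section 2.2]. Let $u$ be $C^1$. Along a segment one can write $Ju(x+t\xi)=\sum_i[\![(b_i(t),L_i(t))]\!]$ with $L_i$ continuous and $b_i'=L_i\xi$. Each $L_i$ has oscillation at most $2Q\omega$, where $\omega$ is the oscillation of $Du$ on the segment. Hence
$$\mathcal G\Big(u(x+\xi),\sum_i[\![u_i(x)+Du_i(x)\xi]\!]\Big)\le C(Q)\,\omega\,|\xi|.\tag{1}$$
A sequence bounded in $C^{1,\delta}_{\rm loc}$ has a subsequence whose jets converge locally uniformly to the jet of a $C^1$ map. If $Ju$ splits continuously into disjoint groups, each group is the jet of a $C^1$ map.

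We also use an elementary fact, proved with cut-off functions.

**(R)** Suppose a continuous vector field has divergence $g$ off a closed set $Z$, with $g$ locally integrable across $Z$. If $Z$ is $\mathcal H^{n-1}$-null or is a hyperplane, the field has distributional divergence $g$ everywhere.

**Lemma 1.**

1. Suppose $u$ is $C^1$ and decomposes locally into harmonic functions off a closed set $Z$. If $Z$ is $\mathcal H^{n-1}$-null outside some hyperplane, then $u\in\mathscr H_Q$.
2. Let $u\in\mathscr H_Q$. For a unit vector $\nu$, put $D^\nu u=\sum_i[\![Du_i(I-\nu\otimes\nu)]\!]$. If $v$ is $u$, $Du$ or $D^\nu u$, then $\Delta|v|^2=2|Dv|^2$ in distributions, and $|v|$ is subharmonic.
3. A sequence in $\mathscr H_Q(\Omega)$ bounded in $L^2_{\rm loc}$ has a subsequence whose jets converge locally uniformly to the jet of some $u\in\mathscr H_Q(\Omega)$. Along it, $\int_B|D^2u_j|^2\to\int_B|D^2u|^2$ for balls $B\Subset\Omega$.

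*Proof.* (1) Suppose $u=\sum_i[\![g_i]\!]$ on a ball, with $g_i\in C^1$. Near a point outside $Z$, also $u=\sum_j[\![h_j]\!]$ with $h_j$ harmonic. Distinct harmonic functions have equal jets only on a closed set of dimension at most $n-2$, which does not disconnect a ball. So each $g_i$ locally equals one $h_j$. Now apply (R) to $Dg_i$.

By this part and (Q1), harmonicity is preserved on taking scalar components, subtracting a harmonic function, adjoining zero sheets, or passing to a group of sheets with separated jets. Also, $u_a$ is harmonic by (R).

(2) For $v=u$, apply (R) to $D|u|^2$. In the other two cases, use (Q2b) with $\psi(x,y)=\zeta(x)Ly$, where $L$ is the relevant orthogonal projection. Since $|D|v||\le|Dv|$, the function $(|v|^2+\varepsilon)^{1/2}$ is subharmonic. Let $\varepsilon\to0$.

(3) Part (2) and (Q2a) give local bounds for $u_j$ in $C^{1,\delta}$ and for $D^2u_j$ in $L^2$. By (Q3) and (Q2c), we obtain a $C^1$ limit $u$ with $Du$ minimising, and convergence of the energies.

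Suppose $u=\sum_i[\![g_i]\!]$ on a ball, with $g_i\in C^1$. By (Q2e), the $g_i$ are smooth off a closed set $Z$ of dimension at most $n-2$. The number of distinct atoms of $Ju$ is locally constant on a dense open set. There each $g_i$ is locally a uniform limit of averages of separated groups of sheets of $u_j$, so it is harmonic. Thus $\Delta g_i=0$ off $Z$, and (R) finishes the proof. ∎

**Splitting.** The tangent affine functions of $u$ at $x$ are recorded by
$$K_u(x)=\sum_i[\![(u_i(x)-Du_i(x)x,\,Du_i(x))]\!].$$
For $R\ge1$, (Q3) gives
$$\mathcal G(K_u(x),K_u(0))\le C(Q)\,R\operatorname{osc}_{B_R}Du\qquad(x\in B_R).\tag{2}$$
If the atoms of $K_u(0)$ form groups separated by more than three times the right side, then $u$ splits into corresponding harmonic pieces on $B_R$.

**Lemma 2.** Let $u\in\mathscr H_Q(B_r)$. For every unit vector $\nu$ and every admissible $\beta$,
$$\operatorname{osc}_{B_{r/4}}Du\le C\sup_{B_r}|D^\nu u|,\tag{3}$$
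$$[Du]_{\beta;B_{r/2}}\le Cr^{-\beta}\operatorname{osc}_{B_r}Du.\tag{4}$$

*Proof.* Scale to $r=1$. The Hessian of each sheet is symmetric and trace-free, so $|D^2u|\le C|D(D^\nu u)|$ almost everywhere. By Lemma 1(2), $\|D^2u\|_{L^2(B_{1/2})}\le C\sup|D^\nu u|$. Then (Q2a) gives (3).

For (4), normalise the oscillation to $1$. Join two atoms of $K_u(0)$ when their distance is at most $3C(Q)$, and split $u$ according to the connected components. After subtracting an affine function, each piece is bounded by a constant depending on $Q$. Adjoin zero sheets and apply admissibility. By (Q3), the resulting Hölder bounds hold for each continuous sheet along a segment, and hence for $Du$. ∎

## 3. Proof of Theorem B(1)

A nonzero homogeneous solution of degree $1+a$ is not $C^{1,\beta}$ when $0<a<\beta$. So no $\beta>\alpha$ is admissible.

Fix $0<\beta<\alpha$. We use Simon's scaling method [Si], with clusters of sheets as in [L].

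**A Liouville property.** *If $Q'\le Q$, $v\in\mathscr H_{Q'}(\mathbb R^n)$ is scalar, and $|Dv|\le C(1+|x|)^\beta$, then $D^2v=0$.*

Otherwise, by (Q2d), the frequency of $Dv$ increases to a limit $a\in(0,\beta]$. Let $h$ be the function in (Q2d) for $Dv$, and put $v_R(x)=v(Rx)/(Rh(R))$. Then $v_R(0)\to Q'[\![0]\!]$ as $R\to\infty$, and $h(tR)/h(R)\to t^a$ for each $t>0$.

By Lemma 1, a subsequence converges to a nonzero $w\in\mathscr H_{Q'}(\mathbb R^n)$ with $w(0)=Q'[\![0]\!]$. The frequency of $Dw$ is identically $a$, so $Dw$ is homogeneous of degree $a$. Integrating along rays with (Q3) shows that $w$ is homogeneous of degree $1+a$. After adjoining zero sheets, this contradicts $a<\alpha$.

**Energy decay.** For scalar $u\in\mathscr H_Q(B_2)$ put $\Theta_u(r)=r^{2-n}\int_{B_r}|D^2u|^2$. We claim that
$$\Theta_u(r)\le C(n,Q,\beta)\,r^{2\beta}\,\Theta_u(1)\qquad(0<r\le1).\tag{5}$$
If not, there are $u_j$ and $s_j$ with $s_j^{-2\beta}\Theta_{u_j}(s_j)>j\Theta_{u_j}(1)$. Choose $r_j$ maximising $r^{-2\beta}\Theta_{u_j}(r)$ on $[s_j,1]$. Since $\Theta_{u_j}(r)\le r^{2-n}\Theta_{u_j}(1)$, we have $r_j\to0$. Suitable multiples $v_j$ of $u_j(r_j\,\cdot)$ then satisfy
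$$\Theta_{v_j}(1)=1,\qquad \Theta_{v_j}(R)\le R^{2\beta}\quad(1\le R\le 1/r_j).$$
By (Q2a), $\operatorname{osc}_{B_R}Dv_j\le CR^\beta$ for $1\le R\le1/(2r_j)$.

Pass to a subsequence along which the distance between any two atoms of $K_{v_j}(0)$ is either bounded or tends to infinity. By (2), the $v_j$ split accordingly on balls exhausting $\mathbb R^n$. After subtracting affine functions, the pieces are locally bounded.

By Lemma 1(3) and (Q3), the pieces subconverge to entire solutions $w^l$ with $|Dw^l|\le C(1+|x|)^\beta$ and $\sum_l\int_{B_1}|D^2w^l|^2=1$. This contradicts the Liouville property and proves (5).

Apply (5) around each point, sum over scalar components, and use Lemma 1(2). Morrey's lemma for $Q$-valued maps [DS1, Proposition 2.14] shows that $\beta$ is admissible. ∎

## 4. Proof of Theorem A

The idea is that tangential derivatives vanish at the boundary, and by (3) they control the oscillation of the whole gradient.

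Replace $u$ by $u_s$ and normalise $\|u\|_{L^2}=1$. The estimates below are made on $\Omega\cap B_\rho$ for arbitrary $\rho<1$, with constants that may depend on $\rho$. Points at a fixed distance from $\Gamma$ are covered by the interior estimates.

Extended by zero, $|u|$ is continuous and subharmonic in $B_1$. Hence $|u|\le C$.

### The flat case

**Lemma 3.** Let $z\in\{x_1=0\}$, and let $g$ be continuous and subharmonic in $B_r(z)\cap\{x_1>0\}$, with $0\le g\le M$. Suppose that
$$\liminf_{t\downarrow0}\int_{B_r(z)\cap\{x_1=t\}}g=0 .$$
Then $g(z+se_1)\le(n+1)Ms/r$ for $0<s<r$.

*Proof.* Take $z=0$ and $r=1$. The function $b=|x|^2+nx_1(1-x_1)$ is harmonic, nonnegative on the half-ball, and at least $1$ on its spherical boundary. Let $P_t$ be the Poisson integral in $\{x_1>t\}$ of $g(t,\cdot)\mathbf 1_{B_1}$. The maximum principle gives $g\le Mb+P_t$ on $B_1\cap\{x_1>t\}$. Along a sequence $t\downarrow0$ we have $P_t\to0$ pointwise. ∎

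Let $\varphi=0$. Write $D'=D^{e_1}$, and let $\Delta'$ be the Laplacian in $x'$.

*Step 1: a gradient bound.* Lemma 3 gives $|u|\le Cx_1$. The interior estimates on $B_{x_1/2}(x)$ then give $|Du|\le C$.

*Step 2: a weighted Hessian bound.* Let $0\le\zeta\in C_c^\infty(B_1)$. Choose smooth convex functions $\eta_t(x_1)$, vanishing for $x_1\le t$, with $0\le\eta_t'\le1$ and $\eta_t\to x_1$ on $\{x_1>0\}$ as $t\downarrow0$. Then $\int|\Delta(\zeta\eta_t)|\le C$ uniformly in $t$. Test $\Delta|Du|^2=2|D^2u|^2$ with $\zeta\eta_t$. By Step 1 and Fatou's lemma,
$$\int_\Omega\zeta\,x_1|D^2u|^2<\infty.\tag{6}$$

*Step 3: tangential derivatives.* By (R), the identity $\frac12\Delta'|u|^2=|D'u|^2+\sum_iu_i\cdot\Delta'u_i$ holds in distributions in $\Omega$. Integrate it against $\zeta$ over $E_t=\{t<x_1<2t\}$. There are no boundary terms, since all derivatives are tangential. Using $|u|\le Ct$ on $E_t$, Cauchy–Schwarz and (6),
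$$\int_{E_t}\zeta|D'u|^2\le Ct^3+Ct\Big(\int_{E_t}\zeta\,x_1|D^2u|^2\Big)^{1/2}=o(t).$$
So Lemma 3 applies to the bounded subharmonic function $|D'u|$, and
$$|D'u|\le Cx_1.\tag{7}$$

*Step 4: reflection.* By (3) and (7), the oscillation of $Du$ on $B_{x_1/8}(x)$ is at most $Cx_1$. Join two nearby points $x,y$ by going up to height $|x-y|+x_1+y_1$, across, and down. Summing a geometric series along this path gives
$$\mathcal G(Du(x),Du(y))\le C(|x-y|+x_1+y_1).$$
Hence $Du$ extends continuously to $\Gamma$ and satisfies the estimate in part (2).

By (7) and $|u|\le Cx_1$, the jet also extends, with $Ju(z)=\sum_i[\![(0,c_i\otimes e_1)]\!]$ at $z\in\Gamma$ for some $c_i\in\mathbb R^k$. Letting the base point in (1) tend to $z$ gives
$$\mathcal G\Big(u(x),\sum_i[\![c_ix_1]\!]\Big)\le C|x-z|^2 .$$
Each function $c_ix_1$ is invariant under odd reflection. Therefore the extension $u(x_1,x')=\sum_i[\![-u_i(-x_1,x')]\!]$ for $x_1<0$ is differentiable on $B_1$ with continuous jet. It is harmonic by Lemma 1(1). This proves part (2).

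### The curved case

Let $d(x)$ be the distance to the graph of $\varphi$, and let $\nu(y)$ be the inner unit normal at $y\in\Gamma$.

*Step 1: a gradient bound.* Compare $|u|$, in a small neighbourhood of a boundary point, with the harmonic function equal to $0$ on $\Gamma$ and $1$ on the rest of the boundary. That function is at most $Cd$ by the classical boundary estimate [GT, Corollary 8.36]. Thus $|u|\le Cd$, and so $|Du|\le C$.

*Step 2: $|D^{\nu(y)}u(x)|\to0$ as $x\to y\in\Gamma$.* Let $x_j\to y$, let $z_j$ be a nearest boundary point to $x_j$, and put $d_j=d(x_j)$ and $\nu=\nu(y)$. Then $(x_j-z_j)/d_j\to\nu$.

By Lemma 1(3), the maps $w\mapsto u(z_j+d_jw)/d_j$ subconverge, with their jets, to some $v\in\mathscr H_Q(\{w\cdot\nu>0\})$ with $|v(w)|\le Cw\cdot\nu$. Applying (7) to $v(R\,\cdot)/R$ gives $|D^\nu v(\nu)|\le C/R$ for all large $R$. So $|D^\nu v(\nu)|=0$, which proves the claim.

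*Step 3: a rate.* Fix $z\in\Gamma\cap B_\rho$ and put $g=|D^{\nu(z)}u|$. This function is subharmonic and bounded near $z$. By Step 2, for $y\in\Gamma$ near $z$,
$$\limsup_{x\to y}g(x)\le C|\nu(y)-\nu(z)|\le C|y-z|^\gamma .$$
Let $\vartheta$ be the angle between $x-z$ and $\nu(z)$. Let $|x-z|^\gamma\Psi(\vartheta)$ be the axially symmetric harmonic function with $\Psi(0)=1$. Since $\gamma<1$, Sturm comparison with $\cos\vartheta$ shows that $\Psi>0$ on $[0,\pi/2+\varepsilon]$ for some $\varepsilon>0$.

For a uniform small $r$, the set $\Omega\cap B_r(z)$ lies in $\{\vartheta\le\pi/2+\varepsilon\}$. The maximum principle on this set gives $g(x)\le C|x-z|^\gamma$.

*Step 4: conclusion.* Take $z$ nearest to $x$ and write $d=d(x)$. Step 3, (3) and (4) give
$$\operatorname{osc}_{B_{d/8}(x)}Du\le Cd^\gamma,\qquad [Du]_{\beta;B_{d/16}(x)}\le Cd^{\gamma-\beta}\le C.$$
The second bound handles pairs with $|x-y|<\frac1{16}\max(d(x),d(y))$. For other nearby pairs, go up by a distance $C|x-y|$, across, and down. Summing the first bound along this path gives $\mathcal G(Du(x),Du(y))\le C|x-y|^\gamma$. Distant pairs are covered by Step 1.

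This proves the assertions of part (1) about $u_s$. For the full function, apply [GT, Corollary 8.36] to the harmonic function $u_a$. ∎

**Proof of Corollary C.** By (B1) and (B2), each $v^j$ is harmonic and in $L^2$. Axiom (B3) gives
$$\int_{B_s(z)\cap\{x_1>0\}}|v^j-\kappa^j(z)|^2\le Cs^{n+3/2}$$
for small $s$, locally uniformly in the boundary point $z$, with $\kappa^j$ smooth. By subharmonicity, $|v^j(z+se_1)-\kappa^j(z)|\le Cs^{3/4}$. So all sheets attain the boundary values $\kappa^j$ continuously, and Theorems A and B apply. ∎

## 5. Proof of Theorem B(2)

We push the energy of $Du$ forward to a matrix-valued measure on the target. Luchese [L] used this "target stress" in his compactness argument. Here we project it to planes, apply Serre's determinant inequality, and compare the result with a topological lower bound for the size of the fibres. Planar projections of stress measures are used in a related way in [DP].

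Let $u\in\mathscr H_Q(\mathbb R^n)$ be scalar, nonzero and homogeneous of degree $1+a$, with $0<a<1$. It suffices to prove the inequalities with $a$ in place of $\alpha$. Let $\nabla$ be the tangential derivative on $S=S^{n-1}$, and put
$$f=Du,\qquad \lambda=a(n-2+a),\qquad H=\int_S|f|^2>0.$$
The restriction of $f$ to $S$ is continuous, lies in $W^{1,2}$, and is smooth off the closed null set $\mathcal B_u\cap S$.

Use (Q2b) with $\psi(x,y)=\zeta(|x|)X(x/|x|,|x|^{-a}y)$, and integrate by parts in $|x|$. For every smooth $X:S\times\mathbb R^n\to\mathbb R^n$ we get
$$\int_S\sum_i\nabla f_i:\nabla[X(x,f_i)]=\lambda\int_S\sum_if_i\cdot X(x,f_i).\tag{8}$$

The matrix $A_i=D^2u_i$ is symmetric and trace-free, and $A_ix=af_i$. Also $\nabla f_i=A_i\Pi$, where $\Pi=I-x\otimes x$. Let $\sigma_2$ denote the sum of the principal $2\times2$ minors. Then
$$-2\sigma_2(A_i\Pi)=\operatorname{tr}(A_i\Pi A_i\Pi)-(\operatorname{tr}A_i\Pi)^2=|A_i|^2-2|A_ix|^2=|\nabla f_i|^2-a^2|f_i|^2 .$$
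Since $\int_S|\nabla f|^2=\lambda H$ by (8),
$$-\int_S\sum_i\sigma_2(\nabla f_i)=\tfrac12(n-2)aH.\tag{9}$$

Now let $n\ge3$. For an oriented plane $P\cong\mathbb R^2$ in $\mathbb R^n$, let $F_i$ be the orthogonal projection of $f_i$ to $P$. Define
$$H_P=\int_S|F|^2,\qquad W_P(p)=\int_{S\setminus\mathcal B_u}\#\{i:F_i(x)=p\}\,d\mathcal H^{n-3}(x).$$
Thus $W_P(p)$ is the size of the fibre over $p$. The coarea formula gives
$$\int_P\phi\,W_P=\int_S\sum_i\phi(F_i)\sqrt{\det(\nabla F_i\nabla F_i^{T})}\qquad(\phi\ge0).\tag{10}$$

**Lemma 4.** We have
$$\int_PW_P\le\frac{\lambda H_P}2,\qquad \int_PW_P^2\le\frac{|S|}{4\pi}\,\lambda^2QH_P.$$

*Proof.* By (8), $\int_S|\nabla F|^2=\lambda H_P$. The first bound then follows from (10).

For the second, let $\rho_\varepsilon\ge0$ be a compactly supported mollifier on $P$, and put
$$T_\varepsilon(p)=\int_S\sum_i\rho_\varepsilon(p-F_i)\,\nabla F_i\nabla F_i^{T}.$$
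This is a smooth, compactly supported field of positive semidefinite symmetric $2\times2$ matrices. For such fields, Serre's inequality [Se, Theorem 2.3] states that
$$\int\det T_\varepsilon\le\frac1{4\pi}\Big(\int|\operatorname{div}T_\varepsilon|\Big)^2 .$$
By (8), $\operatorname{div}T_\varepsilon(p)=-\lambda\int_S\sum_i\rho_\varepsilon(p-F_i)F_i$. Hence
$$\int|\operatorname{div}T_\varepsilon|\le\lambda\int_S\sum_i|F_i|\le\lambda\,(Q|S|H_P)^{1/2}.$$
The function $\sqrt{\det}$ is concave and homogeneous of degree one on positive semidefinite $2\times2$ matrices. So (10) gives $W_P*\rho_\varepsilon\le\sqrt{\det T_\varepsilon}$. Square, integrate, and let $\varepsilon\to0$. ∎

**Lemma 5.** The integer rectifiable current $\mathbf G(\omega)=\int_S\sum_i(\mathrm{id},F_i)^*\omega$ in $\mathbb R^n\times P$ has finite mass and no boundary.

*Proof.* Since $P$ is two-dimensional, the Jacobian of $(\mathrm{id},F_i)$ is at most $1+|\nabla F_i|^2$. So the mass is finite.

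Maximal function truncation [DS1, proof of Proposition 4.4] gives $s$-Lipschitz $Q$-valued maps $F^s$ on $S$ with $|\{F^s\ne F\}|=o(s^{-2})$. Their graph currents have no boundary [DS2, Theorem 2.1]. They differ from $\mathbf G$ by mass at most $C\int_{\{F^s\neq F\}}(1+s^2+|\nabla F|^2)$, which tends to $0$ as $s\to\infty$. ∎

### The case $n=3$

Every $2$-form on $P$ is exact. So Lemma 5 gives $\int_S\sum_i\phi(F_i)\,dF_i^1\wedge dF_i^2=0$ for all smooth $\phi$. By the area formula, the signed number of preimages of almost every $p$ is zero. Thus $W_P$ is an even integer almost everywhere, and $2W_P\le W_P^2$.

Let $\xi_i=\partial_1f_i\times\partial_2f_i$, computed in an oriented orthonormal frame of $S$. If $\nu$ is the unit normal of $P$, then (10) and Lemma 4 give
$$2\int_S\sum_i|\nu\cdot\xi_i|=2\int_PW_P\le\lambda^2QH_P .$$
Average over $\nu$. The average of $|\nu\cdot\xi_i|$ is $\frac12|\xi_i|$, and that of $H_P$ is $\frac23H$. Since $x\cdot\xi_i=\sigma_2(\nabla f_i)$, identity (9) yields
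$$\tfrac12aH\le\int_S\sum_i|\xi_i|\le\tfrac23\lambda^2QH.$$
As $\lambda=a(1+a)$, this says that $a(1+a)^2\ge 3/(4Q)$.

### The case $n\ge4$

Put $\theta=1/(n-3)\in(0,1]$ and $\sigma=|S^{n-3}|$, so that $|S|=2\pi\sigma/(n-2)$. First let $P$ be spanned by $e_1,e_2$, and set
$$\eta=\iota_x(dx_3\wedge\dots\wedge dx_n),\qquad d\eta=(n-2)\,dx_3\wedge\dots\wedge dx_n .$$
On $S$, the form $dF_i^1\wedge dF_i^2\wedge\eta$ is the volume form times $m_P(\nabla f_i)$, the principal minor with indices $1,2$.

Slice $\mathbf G$ by the projection to $P$ [F, §4.3]. By Lemma 5, almost every slice $\mathbf G_p$ is an integral $(n-3)$-cycle. Its mass is at most $W_P(p)$, and
$$\int_S\sum_im_P(\nabla f_i)=\int_P\mathbf G_p(\eta)\,dp .$$

Project $\mathbf G_p$ to the coordinates $(x_3,\dots,x_n)$. The image is a compactly supported integral cycle of codimension one in $\mathbb R^{n-2}$. It is therefore the boundary of a compactly supported integer-valued BV function $N$, of total variation at most $W_P(p)$. Since $N$ is integer-valued, the sharp Sobolev inequality gives
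$$|\mathbf G_p(\eta)|\le(n-2)\int|N|\le(n-2)\int|N|^{1+\theta}\le W_P(p)\Big(\frac{W_P(p)}\sigma\Big)^{\theta}.$$
By Hölder's inequality and Lemma 4,
$$\Big|\int_S\sum_im_P(\nabla f_i)\Big|\le\Big(\int W_P\Big)^{1-\theta}\Big(\frac1\sigma\int W_P^2\Big)^{\theta}\le\frac{\lambda H_P}2\Big(\frac{\lambda Q}{n-2}\Big)^{\theta}.$$

The same bound holds for every coordinate plane. Sum over these planes, using $\sum_PH_P=(n-1)H$ and (9). With $b=1+a/(n-2)$, so that $\lambda=(n-2)ab$, we obtain
$$1\le(n-1)\,b\,(abQ)^{\theta},\qquad\text{that is,}\qquad aQ\,b^{n-2}\ge(n-1)^{3-n}.$$
Since $b^{n-2}\le e^a$, the claimed inequality follows.

The last assertion of B(2) holds because $\alpha\le\frac12$, so both $(1+\alpha)^2$ and $e^\alpha$ are at most $\frac94$. ∎

## 6. Proof of Theorem B(3)

At each point, the gradients of the sheets span at most $Q-1$ dimensions. If $u$ depends on more variables than that, their span must move, and this costs energy.

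**Proposition 6.** Let $u\in\mathscr H_Q(\mathbb R^n)$ be scalar, nonzero and homogeneous of degree $1+a$, with $0<a<1$. Let $d$ be the dimension of the span of all the vectors $Du_i(x)$. Then $d\ge2$ and
$$2a(a+d-2)\ge\frac{(d-1)(d-Q+1)}d.\tag{11}$$

*Proof.* By (Q3), $u$ is invariant under translations orthogonal to this span. It therefore restricts to a homogeneous harmonic function on $\mathbb R^d$. The case $d=1$ is impossible, since harmonic functions of one variable are affine. So assume $n=d\ge2$, and use the notation of Section 5. Let $\langle\cdot\rangle$ denote the mean over $S$.

The average $u_a$ is an entire harmonic function that is homogeneous of non-integer degree, so it vanishes. Thus $\sum_if_i=0$. The matrix $\langle\sum_if_i\otimes f_i\rangle$ is positive definite. Let $M$ be its inverse square root, and put
$$h_i=Mf_i,\qquad G=\sum_ih_i\otimes h_i .$$
Then $G\in W^{1,2}(S)$ is single-valued and positive semidefinite, $\langle G\rangle=I$, and $\operatorname{rank}G\le Q-1$. Hence
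$$V:=\langle|G|^2\rangle\ge\frac{\langle(\operatorname{tr}G)^2\rangle}{Q-1}\ge\frac{d^2}{Q-1}.$$

For a smooth field $B(x)$ of positive semidefinite symmetric matrices, take $X(x,y)=MB(x)My$ in (8). This gives
$$\tfrac12\langle\nabla G:\nabla B\rangle+\Big\langle\sum_i\nabla h_i:B\nabla h_i\Big\rangle=\lambda\langle G:B\rangle .$$
The second term on the left is nonnegative. Take $B=e^{t\Delta_S}G$ and let $t\downarrow0$. We get $\langle|\nabla G|^2\rangle\le2\lambda V$.

The Poincaré inequality on $S$ gives $\langle|\nabla G|^2\rangle\ge(d-1)(V-d)$. Therefore
$$2\lambda\ge(d-1)\Big(1-\frac dV\Big)\ge(d-1)\Big(1-\frac{Q-1}d\Big),$$
which is (11). ∎

Now let $Q\ge3$ and suppose that $a<1/Q$. Then (11) implies $(d-Q+1)/d<2/Q$. We claim that $d\le Q+1$.

- If $Q\ge4$ and $d\ge Q+2$, then $(d-Q+1)/d\ge3/(Q+2)\ge2/Q$, a contradiction.
- If $Q=3$ and $d\ge6$, then $(d-2)/d\ge\frac23$, a contradiction.
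- If $Q=3$ and $d=5$, the left side of (11) is less than $\frac{20}9$ while the right side is $\frac{12}5$, a contradiction.

So every homogeneous solution with $0<a<1/Q$ depends on at most $Q+1$ variables. This proves $\alpha(n,Q)=\alpha(Q+1,Q)$ for $n\ge Q+1$. Theorem B(2) in dimension $Q+1$, with monotonicity in $n$, gives $\alpha(n,Q)\ge\frac13Q^{1-Q}$. For $Q=2$ this bound follows from $\alpha(n,2)=\frac12$.

Finally, let $Q=3$ and $a<\frac13$. The case $d=2$ is excluded because $\alpha(2,3)=\frac13$. If $d=3$, then (11) reads $a(a+1)\ge\frac13$, so $a\ge(\sqrt{21}-3)/6$. If $d=4$, it reads $a(a+2)\ge\frac34$, which is stronger. ∎
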